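\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,dsfont,braket}
\usepackage[total={6.5in,8.75in}, top=1.2in, includefoot]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cn}{\otimes^n\mathbb{C}^2}
\newcommand{\tl}{\mathrm{TL}_n}
\newcommand{\uq}{\mathrm{U}_q\mathfrak{sl}_2}
\newcommand{\End}{\mathrm{End}}
\newcommand{\one}{\mathds{1}}
\newcommand{\qbin}[2]{\begin{bmatrix} #1 \\ #2 \end{bmatrix}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]

\title{The idempotents of the $\tl$-module $\cn$\\ by separation of eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Each eigenspace of $S^z$ in the spin chain $\cn$ is a module over the Temperley-Lieb algebra $\tl(q+q^{-1})$. Provencher and Saint-Aubin expressed the primitive idempotents of its endomorphism algebra through the divided powers of $\uq$. They showed that, at a root of unity, each generic idempotent either stays finite or becomes finite when added to one specified partner. We give a short proof of their theorems, for generic $q$ and at roots of unity. The generic idempotents come from Newton's interpolation formula. The combinations that survive at a root of unity are written as polynomials in operators without poles, with coefficients without poles, so that no cancellation has to be checked. Neither the $q$-Lucas theorem nor the quantum Schur-Weyl duality is used.
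\end{abstract}

\tableofcontents

\section{Introduction}

The Hamiltonian of the open XXZ chain with quantum group symmetry belongs to the image of the Temperley-Lieb algebra $\tl$ in $\End\cn$ (Pasquier and Saleur \cite{PS}). Any splitting of $\cn$ into $\tl$-submodules therefore puts it in block form. The finest splitting depends on the anisotropy parameter $q$. For generic $q$ its summands are irreducible. At a root of unity they are in general only indecomposable, and they were determined by Martin \cite{Martin}. (See also Gainutdinov and Vasseur \cite{GV} and, for the periodic chain, Pinet and Saint-Aubin \cite{Pinet}.)

The projectors onto these summands were found by Provencher and Saint-Aubin \cite{PSA}. On the eigenspace $W_m$ of $S^z$, they write the generic projectors $z_{j,m}$ as explicit combinations of the operators $S_r=(S^-)^r(S^+)^r/[r]!^2$. They then show that, at a root of unity $q_c$, the primitive idempotents are the limits of certain $z_{j,m}$ and of certain sums $z_{j,m}+z_{j',m}$. Their proof is the only one known to us. It checks the generic formula with a $q$-summation identity, classifies the singular coefficients with the $q$-Lucas theorem, and computes their polar parts to see that they cancel in pairs. Primitivity then rests on the Schur-Weyl duality of Jimbo \cite{Jimbo} and on its extension to roots of unity \cite{Martin}.

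The proof given here works with the eigenvalues of the $S_r$ instead of the coefficients of the $z_{j,m}$, and needs none of these steps. If $q_c^2$ has order $p$, the labels $j$ are grouped into cycles of $p$ consecutive values. The operators $S_p,S_{2p},\dots$ tell the cycles apart at $q_c$, simply because $p$ consecutive integers contain exactly one multiple of $p$. Inside a cycle, the Casimir element tells apart all labels except the paired ones. Multiplying these separating operators produces the idempotents.

Several ingredients have earlier sources. Writing spin projectors as polynomials in the Casimir and expanding them on the $(S^-)^r(S^+)^r$ is the method of L\"owdin \cite{Lowdin}; a $q$-analog was developed by Smirnov, Tolstoy and Kharitonov \cite{STK}. The product formula \eqref{eq:newton} is classical. At $q=1$ it appears in the work of Doty, Erdmann and Henke \cite[Lemma 3.2]{DEH}, who solved the analogous problem for symmetric groups in characteristic $2$; Kochhar \cite{Kochhar} treated characteristic $3$. The idea of proving that a sum of idempotents has no pole by separating eigenvalues is that of Murphy \cite{Murphy}, who used Jucys-Murphy elements. Mathas \cite{Mathas} gave it a general form, and Goodman and Wenzl \cite{GW} studied such sums inside $\tl$. Proposition \ref{prop:basis} is a special case of the double coset description of homomorphisms between permutation modules (Dipper and James \cite{DJ}). The triangular matrix elements in its proof, and the dimension count that gives primitivity, are adapted from \cite{PSA}. Our contribution is the choice of separating operators (Lemma \ref{lem:zeros}) and the resulting short proof.

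Section \ref{sec:prelim} fixes the notation and computes $\End_{\tl}W_m$ for all $q$. Sections \ref{sec:generic} and \ref{sec:root} prove Theorems 3.1 and 4.3 of \cite{PSA}, and the last section works out an example.

\section{Preliminaries}\label{sec:prelim}

The conventions are those of \cite{PSA}. Let $q\in\C\setminus\{0,\pm1\}$, with a chosen square root, and put
\[
[x]=\frac{q^x-q^{-x}}{q-q^{-1}},\qquad [r]!=[1][2]\dotsm[r],\qquad \qbin{x}{r}=\frac{[x][x-1]\dotsm[x-r+1]}{[r]!}.
\]
We call $q$ \emph{generic} if it is not a root of unity. For $I\subset\{1,\dots,n\}$, let $\ket I\in\cn$ be the vector of the spin basis whose ``$-$'' signs occupy the positions in $I$. The space $W_m$ is spanned by the $\ket I$ with $|I|=n/2-m$.

\subsection{The algebra $\uq$}

The operator $S^z$ acts as $m$ on $W_m$. The other generators act on $\cn$ as $S^\pm=\sum_{i=1}^nS^\pm_i$, where
\[
S_i^\pm=q^{\sigma^z/2}\otimes\dotsm\otimes q^{\sigma^z/2}\otimes\sigma^\pm\otimes q^{-\sigma^z/2}\otimes\dotsm\otimes q^{-\sigma^z/2}
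\]
has the Pauli matrix $\sigma^\pm$ in position $i$. They map $W_m$ to $W_{m\pm1}$ and satisfy $S^+S^--S^-S^+=[2S^z]$. Consequently they commute with the Casimir element
\[
C=S^-S^++[S^z+\tfrac12]^2=S^+S^-+[S^z-\tfrac12]^2 .
\]
On a module of spin $j$, this element acts as $c_j=[j+\frac12]^2$. Expanding both sides shows that
\begin{equation}\label{eq:diff}
c_j-c_l=[j-l]\,[j+l+1].
\end{equation}

One has $(S_i^\pm)^2=0$ and $S_k^\pm S_i^\pm=q^{\pm2}S_i^\pm S_k^\pm$ for $i<k$. The $r!$ orderings of $r$ distinct factors therefore add up to $\prod_{s=1}^r(1+q^{\pm2}+\dots+q^{\pm2(s-1)})$ times the increasing one, that is,
\begin{equation}\label{eq:divided}
(S^\pm)^{(r)}:=\frac{(S^\pm)^r}{[r]!}=q^{\pm r(r-1)/2}\sum_{i_1<\dots<i_r}S^\pm_{i_1}\dotsm S^\pm_{i_r}.
\end{equation}
The right side defines the divided powers for every $q$. Acting on $\ket I$, they remove (for $+$) or add (for $-$) $r$ elements in all possible ways, each way being weighted by a power of $q^{1/2}$. The operators
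\[
S_r=(S^-)^{(r)}(S^+)^{(r)}
\]
thus preserve each $W_m$, and their matrix elements are Laurent polynomials in $q^{1/2}$.

\subsection{The algebra $\tl$}

The algebra $\tl$ has generators $e_1,\dots,e_{n-1}$ and relations $e_i^2=[2]e_i$, $e_ie_{i\pm1}e_i=e_i$ and $e_ie_k=e_ke_i$ for $|i-k|>1$. It acts on $\cn$ as follows. If $I$ contains both or neither of $i$ and $i+1$, then $e_i\ket I=0$. If $I$ contains $i$ but not $i+1$, and $I'$ is obtained from $I$ by changing $i$ into $i+1$, then
\begin{equation}\label{eq:e}
e_i\ket{I}=q\ket{I}-\ket{I'},\qquad e_i\ket{I'}=q^{-1}\ket{I'}-\ket{I}.
\end{equation}
The $e_i$ commute with $S^z$ and $S^\pm$, as the standard check on two sites shows. They commute with the $S_r$ for generic $q$, and so for all $q$ by continuity. The only result we quote from the representation theory of $\tl$ is that this algebra is semisimple for generic $q$ (see \cite{GW}). It serves only for the irreducibility statement in Theorem \ref{thm:generic}.

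Flipping all spins and reversing the chain exchanges $W_m$ with $W_{-m}$ and $e_i$ with $e_{n-i}$. We may therefore fix $m\ge0$. From now on $C$ and the $S_r$ are restricted to $W_m$, unless stated otherwise, and
\[
N=n/2-m,\qquad J_m=\{m,m+1,\dots,n/2\}.
\]

\subsection{The endomorphisms of $W_m$}

\begin{prop}\label{prop:basis}
For every $q$, the operators $S_0,\dots,S_N$ form a basis of $\End_{\tl}W_m$. The coordinates of an endomorphism in this basis are fixed linear combinations of its matrix elements, with coefficients that are Laurent polynomials in $q^{1/2}$.
\end{prop}

\begin{proof}
Let $I_d=\{d+1,\dots,d+N\}$ for $0\le d\le N$. These are subsets of $\{1,\dots,n\}$ since $2N\le n$. We first show that the linear map
\[
\Phi:\End_{\tl}W_m\to\C^{N+1},\qquad f\mapsto\bigl(\bra{I_d}f\ket{I_0}\bigr)_{0\le d\le N},
\]
is injective. Suppose that $\Phi(f)=0$ and write $f\ket{I_0}=\sum_Iw_I\ket I$. For $i\ne N$, the generator $e_i$ kills $\ket{I_0}$ and hence $f\ket{I_0}$. By \eqref{eq:e}, this gives $w_{I'}=q\,w_I$ for the corresponding pairs $I,I'$. The exchanges $i\leftrightarrow i+1$ with $i\neq N$ connect any $I$ to $I_d$, where $d=|I\setminus I_0|$. Thus all the $w_I$ vanish. But $\ket{I_0}$ generates $W_m$, because $\ket{I'}=(q-e_i)\ket I$ and every basis vector is reached from $\ket{I_0}$ by moving ``$-$'' signs to the right. So $f=0$.

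By \eqref{eq:divided}, the element $\bra{I_d}S_r\ket{I_0}$ is a sum of powers of $q^{1/2}$, one for each subset of $I_0\cap I_d$ of size $N-r$. There is no such subset if $d>r$ and exactly one if $d=r$. The matrix with columns $\Phi(S_0),\dots,\Phi(S_N)$ is therefore triangular, with powers of $q^{1/2}$ on its diagonal. It is invertible over the Laurent polynomials, and both statements follow.
\end{proof}

\section{Decomposition of $W_m$ for $q$ generic}\label{sec:generic}

The starting point is that each $S_r$ is a polynomial in the Casimir. Indeed $(S^+)^r$ maps $W_m$ into $W_{m+r}$, on which $S^-S^+=C-c_{m+r}$. Since $C$ commutes with $S^+$ on $\cn$, we get
\[
(S^-)^{r+1}(S^+)^{r+1}=(S^-)^r(S^+)^r\,(C-c_{m+r})\qquad\text{on }W_m,
\]
and by induction
\begin{equation}\label{eq:newton}
S_r=\frac1{[r]!^2}\prod_{l=m}^{m+r-1}(C-c_l).
\end{equation}
These products form Newton's interpolation basis. Recall that, for distinct $x_0,\dots,x_N$ and a polynomial $P$ of degree at most $N$, Newton's formula reads
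\begin{equation}\label{eq:interp}
P(x)=\sum_{i=0}^N\Biggl(\;\sum_{s=0}^i\frac{P(x_s)}{\prod_{t\le i,\,t\ne s}(x_s-x_t)}\Biggr)\prod_{t<i}(x-x_t).
\end{equation}

\begin{thm}[Primitive idempotents for $q$ generic {\cite[Theorem 3.1]{PSA}}]\label{thm:generic}
For $q$ generic and $j\in J_m$, let
\[
z_{j,m}=\sum_{i=j-m}^{N}a_{i,j,m}S_i,\qquad a_{i,j,m}=(-1)^{i+j-m}\qbin{i}{j-m}\qbin{i+j+m+1}{i+1}^{-1}\frac{[2j+1]}{[i+1]}.
\]
The $z_{j,m}$ are orthogonal primitive idempotents of $\End_{\tl}W_m$ with sum $\one$. The image of $z_{j,m}$ is the spin $j$ part $\ker(C-c_j)$ of $W_m$, and it is an irreducible $\tl$-module.
\end{thm}

\begin{proof}
Since $S_{N+1}=0$ on $W_m$, equation \eqref{eq:newton} gives $\prod_{l\in J_m}(C-c_l)=0$. The $c_l$ are distinct by \eqref{eq:diff}, so $C$ is diagonalizable. Its spectral projector for $c_j$ is $P_j(C)$, where $P_j$ is the polynomial of degree $N$ with $P_j(c_l)=\delta_{j,l}$ for $l\in J_m$.

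Put $k=j-m$. By \eqref{eq:newton} and \eqref{eq:interp} with $x_t=c_{m+t}$, the coordinate of $P_j(C)$ on $S_i$ is zero for $i<k$. For $i\ge k$ it is
\begin{equation}\label{eq:coef}
\frac{[i]!^2}{\prod_{0\le t\le i,\,t\ne k}[k-t]\,[j+m+t+1]}
=\frac{(-1)^{i-k}\,[i]!^2}{[k]!\,[i-k]!}\cdot\frac{[j+m]!\,[2j+1]}{[i+j+m+1]!}=a_{i,j,m}.
\end{equation}
Hence $P_j(C)=z_{j,m}$, which is non-zero by Proposition \ref{prop:basis}. We have found $N+1$ non-zero orthogonal idempotents in an algebra of dimension $N+1$, so they are primitive. Their images are indecomposable, and thus irreducible because $\tl$ is semisimple.
\end{proof}

We shall write $z_j$ for $z_{j,m}$. The theorem and \eqref{eq:newton} give the spectral decompositions
\begin{equation}\label{eq:spectral}
C=\sum_{j\in J_m}c_j\,z_j,\qquad S_r=\sum_{j\in J_m}\lambda_r(j)\,z_j,\qquad\text{where}\quad
\lambda_r(j)=\frac1{[r]!^2}\prod_{l=m}^{m+r-1}[j-l]\,[j+l+1].
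\end{equation}
Moreover, the left side of \eqref{eq:coef} with $i=k$ shows that the first coefficient of $z_j$ is
\begin{equation}\label{eq:first}
a_{j-m,j,m}=1/\lambda_{j-m}(j).
\end{equation}

\section{Decomposition of $W_m$ for $q$ a root of unity}\label{sec:root}

Let $q_c$ be a root of unity, with a chosen square root, and let $p\ge2$ be the order of $q_c^2$. The formulas of Section \ref{sec:generic} are identities between rational functions of $q^{1/2}$. Such a function, or a matrix of them, is \emph{regular} if it has no pole at $q_c$. Any identity between regular matrices remains true at $q_c$. A \emph{unit} is a regular function that does not vanish at $q_c$, and $f\sim g$ means that $f/g$ is a unit. For a non-zero integer $x$, the zeros of $q^{2x}-1$ are simple, and therefore
\begin{equation}\label{eq:qnumber}
[x]\sim[p]\quad\text{if $p$ divides $x$},\qquad\qquad [x]\sim1\quad\text{otherwise}.
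\end{equation}

\subsection{The eigenvalues at a root of unity $q_c$}

\begin{defn}[after \cite{PSA}]
The $u$-th \emph{cycle}, $u\ge0$, is the set of $j\in J_m$ with $up\le j-m<(u+1)p$. Two distinct labels $j$ and $j'$ are \emph{bound} if they lie in the same cycle and $p$ divides $j+j'+1$. A label $j$ is \emph{critical} if $p$ divides $2j+1$.
\end{defn}

As $l$ runs through the cycle of $j$, the integer $j+l+1$ is a multiple of $p$ at most once, and exactly once if the cycle has $p$ elements. This happens at $l=j$ precisely when $j$ is critical. Hence $J_m$ is partitioned into bound pairs and unbound single labels, which we call its \emph{classes}. Every critical label is unbound, and any other unbound label lies in an incomplete last cycle.

\begin{lem}\label{lem:zeros}
Let $j,j',l\in J_m$.
\begin{enumerate}
\item[(a)] If $j\ne l$ lie in the same cycle, then $c_j-c_l\sim[p]$ if they are bound, and $c_j-c_l\sim1$ otherwise.
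\item[(b)] The eigenvalue $\lambda_{up}(j)$ is identically zero if $j$ lies before the $u$-th cycle, and is a unit otherwise.
\item[(c)] If $j<j'$ are bound, then $\lambda_{j'-m}(j')\sim[p]$.
\end{enumerate}
\end{lem}

\begin{proof}
Statement (a) follows from \eqref{eq:diff} and \eqref{eq:qnumber}, since $0<|j-l|<p$.

If $j<m+r$, the product defining $\lambda_r(j)$ contains the factor $[0]$. Suppose that $j\ge m+r$ and let $u=\lfloor r/p\rfloor$. As $l$ takes its first $up$ values, each of $j-l$ and $j+l+1$ runs through $up$ consecutive positive integers, exactly $u$ of which are multiples of $p$. These factors contribute $[p]^{2u}$ up to a unit, and so does $[r]!^2$. Therefore
\[
\lambda_r(j)\sim\prod_{l=m+up}^{m+r-1}(c_j-c_l).
\]
For $r=up$ the product is empty, which proves (b). For $\lambda_{j'-m}(j')$ it runs over the labels that precede $j'$ in its cycle. Exactly one of them is bound to $j'$, so (c) follows from (a).
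\end{proof}

\subsection{The idempotents}

\begin{thm}[Idempotents at a root of unity {\cite[Theorem 4.3]{PSA}}]\label{thm:root}
The following hold in $\End_{\tl}W_m$ at $q=q_c$.
\begin{enumerate}
\item[(1)] For critical $j$, the matrix $z_{j,m}$ is regular and its value at $q_c$ is a non-zero idempotent.
\item[(2)] The same is true for non-critical $j$ without a bound partner.
\item[(3)] For bound $j$ and $j'$, the limit $z_{(j,j'),m}=\lim_{q\to q_c}(z_{j,m}+z_{j',m})$ exists and is a non-zero idempotent.
\item[(4)] For bound $j$ and $j'$, the limit $n_{(j,j'),m}=\lim_{q\to q_c}[p]\,z_{j,m}$ exists, is non-zero and has square zero. It preserves $z_{(j,j'),m}W_m$ and kills the images of the other idempotents of (1)--(3).
\item[(5)] The idempotents of (1)--(3) are orthogonal and primitive, and their sum is $\one$.
\end{enumerate}
\end{thm}

\begin{proof}
For a class $B$, put $z_B=\sum_{j\in B}z_j$.

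\medskip\noindent\emph{Statements (1)--(3).} Fix $B$. For each label $l\notin B$, define the regular matrix
\[
X_l=\begin{cases}
C-c_l&\text{if $l$ and $B$ lie in the same cycle,}\\
S_{up}-\lambda_{up}(l)&\text{if they lie in different cycles, the later one being the $u$-th.}
\end{cases}
\]
By \eqref{eq:spectral}, $X_l$ is a combination of the $z_j$ in which $z_l$ has coefficient zero. By Lemma \ref{lem:zeros} (a) and (b), the coefficient of each $z_j$ with $j\in B$ is a unit. The product of the $X_l$ is therefore a regular matrix of the form
\[
T=\prod_{l\notin B}X_l=\sum_{j\in B}t_j\,z_j,\qquad\text{with units }t_j.
\]
According to whether $B=\{j\}$ or $B=\{j,j'\}$, it follows that
\begin{equation}\label{eq:zB}
z_B=\frac{T}{t_j}\qquad\text{or}\qquad z_B=\frac{T\,(t_j+t_{j'}-T)}{t_j\,t_{j'}}.
\end{equation}
So $z_B$ is regular. The values $\bar z_B$ at $q_c$ inherit from generic $q$ the properties of commuting with $\tl$, of being orthogonal idempotents and of summing to $\one$. They are non-zero because $\operatorname{tr}z_B\ge1$ for generic $q$.

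\medskip\noindent\emph{Statement (4).} Let $B=\{j,j'\}$ with $j<j'$. Then
\[
(c_{j'}-c_j)\,z_{j'}=(C-c_j)\,z_B .
\]
The right side is regular and $c_{j'}-c_j\sim[p]$, so $[p]z_{j'}$ is regular. Its coordinate on $S_{j'-m}$ is a unit, by \eqref{eq:first} and Lemma \ref{lem:zeros} (c). By Proposition \ref{prop:basis}, its value $\nu_B$ at $q_c$ is therefore non-zero. The matrix $[p]z_j=[p]z_B-[p]z_{j'}$ tends to $-\nu_B$, so the order of the pair affects only a sign. Evaluating at $q_c$ the identities
\[
([p]z_{j'})^2=[p]\cdot[p]z_{j'}\qquad\text{and}\qquad z_B\,([p]z_{j'})\,z_B=[p]z_{j'}
\]
gives $\nu_B^2=0$ and $\bar z_B\nu_B\bar z_B=\nu_B$, as required.

\medskip\noindent\emph{Statement (5).} Only primitivity remains. Let $A=\End_{\tl}W_m$ at $q_c$. The subspaces $\bar z_BA\bar z_B$ are in direct sum. Each contains the non-zero idempotent $\bar z_B$ and, if $B$ is a pair, the non-zero nilpotent $\nu_B$. Hence $\dim\bar z_BA\bar z_B\ge|B|$. Since $\sum_B|B|=N+1=\dim A$ by Proposition \ref{prop:basis}, equality holds for every $B$. Thus $\bar z_BA\bar z_B$ is isomorphic to $\C$ or to $\C[x]/(x^2)$. Neither algebra has an idempotent other than $0$ and $1$, so $\bar z_B$ is primitive.
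\end{proof}

\section{Concluding remarks}

By Proposition \ref{prop:basis}, a regular endomorphism has regular coordinates. The cancellation of the poles of $a_{i,j,m}+a_{i,j',m}$ for a bound pair, which is the central computation of \cite{PSA}, is thus a consequence of Theorem \ref{thm:root}. Formula \eqref{eq:zB} can also be evaluated directly at $q_c$, since the eigenvalues
\[
\lambda_r(j)=\qbin{j-m}{r}\qbin{j+m+r}{r}
\]
are Laurent polynomials. The eigenvalue $\lambda_{j-m}(j)$ that detects the nilpotents is the $q$-analog of $\binom{2j}{j-m}$. The latter is the binomial coefficient that selects the summands of two-row permutation modules in positive characteristic (Henke \cite{Henke}; see also \cite{DEH}).

As an example, take $n=6$, $m=0$ and $q_c=e^{i\pi/3}$, so that $p=3$. The cycles are $\{0,1,2\}$ and $\{3\}$. The labels $0$ and $2$ are bound, $1$ is critical, and $3$ is non-critical and unbound. For $j=0,1,2,3$, the eigenvalues of $S_1=C-c_0$ at $q_c$ are $0,1,0,0$ and those of $S_3$ are $0,0,0,-2$. The Casimir isolates the label $1$, but it takes $S_3$ to separate $3$ from the pair. One finds
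\[
z_{1,0}=S_1+S_2,\qquad z_{3,0}=-\tfrac12S_3,\qquad z_{(0,2),0}=\one-S_1-S_2+\tfrac12S_3,\qquad n_{(0,2),0}=S_2 .
\]

\end{document}
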